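\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\bd{{\partial}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{On the Discrepancy of Lines Crossing Triangles in 3-Space and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponent of the combinatorial discrepancy of set systems
defined by lines crossing flat objects. Any $n$ triangles in $\reals^3$ can be
2-colored so that, among the triangles met by any line or segment, the two
colors are balanced to within $O(n^{1/3+\eps})$, for any $\eps>0$. The same
holds when we color $n$ segments and test them with triangles. The exponent
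$1/3$ is optimal. The general bounds of discrepancy theory give at best $3/8$,
because a line in space has four degrees of freedom.

In $\reals^d$ our bound is $O(n^{1/2-1/(2d)+\eps})$. Its exponent is again
optimal, and replaces $1/2-1/(4d-4)$. The bound holds for algebraic arcs of
constant degree crossing flat semi-algebraic regions, however many parameters
specify them. For $d\le4$ it also holds for intersections between convex
polytopes of constant size. The proof combines polynomial partitioning with the
factorization norm.

As consequences we obtain $\delta$-approximations of nearly optimal size for
these set systems (about $\delta^{-3/2}$ in $\reals^3$, instead of
$\delta^{-8/5}$), a private counting mechanism, and a density theorem.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ objects, and let a family of subsets of $X$, called
\emph{ranges}, be given. The \emph{discrepancy} of this set system is the
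minimum, over all colorings $\chi:X\to\{-1,1\}$, of the maximum of
$|\sum_{x\in R}\chi(x)|$ over all ranges $R$. This paper deals with set systems
in which a range consists of the objects met by some geometric object, and
neither kind of object is a point. We address the following problems.

\begin{description}
\item[(i)] \emph{Segments and simplices.} Determine the maximum discrepancy of
$n$ triangles in $\reals^3$ with respect to lines or segments, and of $n$ lines
or segments with respect to triangles. Do the same for $(d-1)$-simplices in
$\reals^d$.
\item[(ii)] \emph{Arcs and plates.} Do the same when the segments are replaced
by algebraic arcs, and the simplices by flat regions with curved boundaries.
\item[(iii)] \emph{Polytopes.} Do the same when both the objects and the ranges
are given by convex polytopes with a constant number of vertices.
\item[(iv)] \emph{Approximations.} Find the size of the smallest sample of a
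given set of rays that estimates, for every triangle, the fraction of the rays
that hit it.
\end{description}

\paragraph{Background.}
For $n$ points and halfspaces in $\reals^d$, the maximum discrepancy is
$\Theta(n^{1/2-1/(2d)})$. The lower bound is due to Alexander~\cite{Al} (see
also Chazelle et al.~\cite{CMS}), and the upper bound to
Matou\v{s}ek~\cite{Ma95}. The upper bound holds whenever every $m$ objects
induce $O(m^d)$ distinct ranges. Matou\v{s}ek et al.~\cite{MWW} obtained the
same bound, with an extra factor $\sqrt{\log n}$, when every $m$ ranges split
the objects into $O(m^d)$ classes. They pair up the objects so that no range
splits many pairs, and color each pair randomly with opposite colors. See the
book~\cite{Ma99} for both results.

A line in $\reals^d$ has $2d-2$ degrees of freedom, and segments and simplices
have more. For problem (i) these theorems therefore give at best the exponent
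$1/2-1/(4d-4)$, which is $3/8$ when $d=3$. The obstacle is real. Take the
$n=N^{2d-2}$ lines that join a point of $\{1,\ldots,N\}^{d-1}\times\{0\}$ to a
point of $\{1,\ldots,N\}^{d-1}\times\{1\}$. There are $O(N)$ simplices, lying
in the hyperplanes $x_d=0$ and $x_d=1$, that distinguish all these lines, one
coordinate at a time. Hence, in any pairing of the lines, some simplex splits
$\Omega(n^{1-1/(2d-2)})$ pairs. From below, the problem inherits the exponent
$1/2-1/(2d)$ from halfspaces. As far as we know, the gap between these two
exponents has not been narrowed for any $d\ge3$.

The dimension of the space of lines also governs the classical data structures
for intersection searching~\cite{Pe}. Ezra and Sharir~\cite{ES} improved these
structures in $\reals^3$. They apply Guth's polynomial partition~\cite{Gu} to
the edges of the triangles, and recurse in a cell only on the triangles that
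have an edge meeting it. Agarwal et al.~\cite{AAEKS} extended this scheme to
arcs and flat regions, handling the remaining regions with labels taken from a
cylindrical algebraic decomposition. Both techniques are used in
Section~\ref{sec:arcs}. These papers bound storage and query time, and do not
consider discrepancy.

\paragraph{Our results.}
We show that the lower exponent is the correct one. For every $\eps>0$, the
discrepancy in problems (i) and (ii) is
\begin{equation}\label{eq:main}
O\left(n^{1/2-1/(2d)+\eps}\right),
\end{equation}
whichever of the two kinds of objects is being colored. The exponent depends
only on the ambient dimension, and not on the number of parameters of the
objects.

The main step, in Section~\ref{sec:main}, partitions the incidence matrix into
constant submatrices whose areas, taken in decreasing order, decay essentially
as fast as for points and halfspaces. The largest submatrices add up to a
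matrix of small trace norm, and the others cover few entries. This bounds the
factorization norm of the matrix, and hence its discrepancy, by the method of
Larsen~\cite{La} and Matou\v{s}ek et al.~\cite{MNT}. No pairing of the objects
is involved.

In Section~\ref{sec:poly} we prove (\ref{eq:main}) for arcs and polytopes in
any position, and for problem (iii) when $d\le4$. Section~\ref{sec:lower} gives
the lower bound. Problem (iv) and two further applications are treated in
Section~\ref{sec:other}. We do not remove the factor $n^\eps$, and we leave
problem (iii) open for $d\ge5$.

\section{Discrepancy of arcs crossing plates}\label{sec:main}

Let $d\ge2$. A semi-algebraic set or map has \emph{constant complexity} if it
is defined by a bounded number of polynomials of bounded degree. Constants of
proportionality may depend on these bounds, on $d$, and on $\eps$. We freely
use the fact that a set defined by a fixed first-order formula from sets of
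constant complexity has constant complexity too; see~\cite{BPR}.

A \emph{plate} is a semi-algebraic subset $\Delta$, of constant complexity, of
a specified hyperplane $h_\Delta$ in $\reals^d$. An \emph{arc} is a continuous
semi-algebraic map $\sigma$, of constant complexity, from an interval to
$\reals^d$. We say that $\sigma$ \emph{crosses} $\Delta$ if
$\sigma(u)\in\Delta$ for some isolated point $u$ of $\sigma^{-1}(h_\Delta)$.
This is the same as meeting $\Delta$, unless $\sigma$ stays in $h_\Delta$ over
an interval. For simplices this proviso is removed in Section~\ref{sec:poly}.

\paragraph{Light relations.}
Fix a number $s$ with
\[
\frac{d}{d+1}<s<1 .
\]
A \emph{family} is a finite multiset, whose repeated members count as distinct.
For families $A$ and $B$, a \emph{rectangle} is a set $A'\times B'$ with
$A'\subseteq A$ and $B'\subseteq B$. Its \emph{weight} is $(|A'||B'|)^s$.

A \emph{relation} between two kinds of objects is a function on pairs that
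takes a bounded number of values. We call it \emph{light} if there is a
constant $K$ such that, for all families $A$, $B$ of the two kinds, $A\times B$
can be partitioned into rectangles, with the relation constant on each, of
total weight at most $K(|A||B|)^s$. The definition is symmetric in the two
kinds. A relation that depends on only one member of the pair is clearly light.

\begin{lemma}\label{lem:close}
Any function of a bounded number of light relations is light.
\end{lemma}

\begin{proof}
Partition $A\times B$ for the first relation, partition each resulting
rectangle for the second, and so on. Each round multiplies the total weight by
at most the constant of the corresponding relation.
\end{proof}

The geometric part of the argument is the following statement, which we prove
in Sections~\ref{sec:points} and~\ref{sec:arcs}.

\begin{proposition}\label{prop:light}
The crossing relation between arcs and plates in $\reals^d$ is light.
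\end{proposition}

\paragraph{The factorization norm.}
For an $m\times n$ matrix $M$, let $\gamma_2(M)$ be the minimum, over all
factorizations $M=UV$, of the largest Euclidean norm of a row of $U$ times the
largest Euclidean norm of a column of $V$. Write $\|\cdot\|_*$ for the trace
norm (the sum of the singular values), and $\|\cdot\|_F$ for the Frobenius
norm. We need two known facts, both of which can be found in~\cite{MNT}.
\begin{description}
\item[(F1)] There is $\chi\in\{-1,1\}^n$ with
$\|M\chi\|_\infty=O(\gamma_2(M)\sqrt{\log 2m})$. This was derived by
Larsen~\cite{La} from a theorem of Banaszczyk~\cite{Ba}.
\item[(F2)] $\gamma_2(M)=\max\|P^{1/2}MQ^{1/2}\|_*$, where $P$ and $Q$ range
over the nonnegative diagonal matrices of trace $1$; see also~\cite{LSS}.
\end{description}

\begin{lemma}\label{lem:norm}
If $M$ is the matrix of a light relation with values in $\{0,1\}$, and $M$ has
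$n$ columns, then $\gamma_2(M)=O(n^{1-1/(2s)})$, regardless of the number of
rows.
\end{lemma}

\begin{proof}
By (F2) and continuity, it suffices to bound $\|P^{1/2}MQ^{1/2}\|_*$ for
rational $P$ and $Q$. Repeat the rows and the columns of $M$ in proportion to
the diagonal entries of $P$ and $Q$. We get the matrix $N$ of the same relation
on two families $A$ and $B$. Put $S=|A||B|$. The rank of $N$ is at most $n$,
and
\[
\|N\|_*=\sqrt S\,\|P^{1/2}MQ^{1/2}\|_* .
\]
Take a partition of $A\times B$ as in the definition of lightness. Let
$a_1S\ge a_2S\ge\cdots$ be the numbers of entries of its rectangles of ones.
Since $\sum_ja_j^s\le K$, we have $a_j\le(K/j)^{1/s}$.

Write $N=N_1+N_2$, where $N_1$ consists of the first $n$ of these rectangles
and $N_2$ of the rest. A rectangle of $aS$ ones has trace norm $\sqrt{aS}$, and
the rectangles are pairwise disjoint. As $1/2<s<1$, we get
\[
\|N_1\|_*\le\sqrt S\sum_{j\le n}\sqrt{a_j}=O\left(\sqrt S\,n^{1-1/(2s)}\right),
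\qquad
\|N_2\|_F^2=S\sum_{j>n}a_j=O\left(S\,n^{1-1/s}\right).
\]
Let $\Pi$ be the orthogonal projection onto the column space of $N$. It
increases neither norm, and $\Pi N_2$ has rank at most $n$. Therefore
\[
\|N\|_*\le\|\Pi N_1\|_*+\|\Pi N_2\|_*\le\|N_1\|_*+\sqrt n\,\|N_2\|_F
=O\left(\sqrt S\,n^{1-1/(2s)}\right),
\]
as required.
\end{proof}

\paragraph{Analysis.}
Let $X$ be a set of $n$ plates, and let the ranges be the subsets crossed by
the arcs of some given constant complexity. Such an arc is specified by a
bounded number of real parameters, and crossing a fixed plate is a condition of
constant complexity on them. By the standard bound on the number of sign
patterns~\cite{BPR}, there are only $m=n^{O(1)}$ distinct ranges. Let $M$ be
their $m\times n$ incidence matrix.

Proposition~\ref{prop:light} and Lemma~\ref{lem:norm} give
$\gamma_2(M)=O(n^{1-1/(2s)})$, and (F1) gives the same bound on the
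discrepancy, times $O(\sqrt{\log n})$. As $s$ decreases to $d/(d+1)$, the
exponent $1-1/(2s)$ decreases to $1/2-1/(2d)$. The argument is unchanged when
arcs and plates exchange roles. We arrive at our main result.

\begin{theorem}\label{thm:main}
For any $d\ge2$ and $\eps>0$, the discrepancy of $n$ plates in $\reals^d$ with
respect to crossing arcs is $O(n^{1/2-1/(2d)+\eps})$, and so is the discrepancy
of $n$ arcs with respect to the plates that they cross. The $\gamma_2$ norms of
the incidence matrices obey the same bound.
\end{theorem}

\subsection{Points and semi-algebraic sets}\label{sec:points}

\paragraph{Preliminaries.}
For a nonzero polynomial $f$ on $\reals^e$, let $Z(f)$ be its zero set. The
\emph{cells} of $f$ are the connected components of $\reals^e\setminus Z(f)$.
In the following facts, $C$ depends on $e$ and on the complexity of the given
objects, but not on $D\ge1$.
\begin{description}
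\item[(P1)] For any family $B$ of semi-algebraic sets in $\reals^e$, of
constant complexity and of dimension at most $k<e$, there is a nonzero
polynomial of degree at most $D$, each of whose cells meets at most
$C|B|/D^{e-k}$ members of $B$. This is Guth's theorem~\cite{Gu};
see~\cite{AAEZ} for this formulation.
\item[(P2)] A nonzero polynomial $f$ of degree at most $D$ has at most $CD^e$
cells. The domain of an arc $\sigma$ in $\reals^e$ can be cut into at most $CD$
points and open intervals, so that on each interval $f\circ\sigma$ vanishes
either nowhere or everywhere. These are standard bounds of B\'ezout type;
see~\cite{BB}.
\end{description}

We handle zero sets by projection, as in~\cite{AAEZ}. After a linear change of
coordinates, a nonconstant $f$ is a constant multiple of a polynomial that is
monic in the last variable. Let $\pi:\reals^e\to\reals^{e-1}$ drop this
variable. Let $V_i$ be the set of those points of $Z(f)$ that are the $i$-th
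lowest in their fiber of $\pi$. The sets $V_1,\ldots,V_{\deg f}$ partition
$Z(f)$, and $\pi$ is injective on each of them. We call them the \emph{sheets}
of $f$. Their complexity is $O_D(1)$, where the subscript means that the
constant may depend on $D$.

Note that, by the choice of $s$,
\begin{equation}\label{eq:gain}
e-s(e+1)<0\qquad\text{for all }0\le e\le d .
\end{equation}
The next lemma recasts the usual analysis of semi-algebraic range
searching~\cite{AAEZ,AMS} in terms of weights.

\begin{lemma}\label{lem:points}
For $e\le d$, the membership relation between points of $\reals^e$ and
semi-algebraic subsets of $\reals^e$ of constant complexity is light.
\end{lemma}

\begin{proof}
We use induction on $e$, for all complexity bounds at once. The case $e=0$ is
trivial. For fixed $e$ and a fixed complexity bound, we use induction on
$|A||B|$, where $A$ is the family of points and $B$ is the family of sets.

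Let $D$ be a large constant. Apply (P1) to the points, apply it again to the
boundaries of the sets, which have dimension at most $e-1$, and let $f$ be the
product of the two polynomials. It has $O(D^e)$ cells. For a cell $\tau$, let
$A_\tau$ consist of the points in $\tau$, and $B_\tau$ of the sets whose
boundaries meet $\tau$. Then $|A_\tau||B_\tau|\le C^2D^{-e-1}|A||B|$.

A set of $B\setminus B_\tau$ either contains $\tau$ or misses it. Hence
$A_\tau\times(B\setminus B_\tau)$ splits into two rectangles on which the
relation is constant. For the points on a sheet $V_i$, we replace each point
$p$ by $\pi(p)$ and each set $R$ by $\pi(R\cap V_i)$. This preserves
membership, so the lemma in dimension $e-1$ applies. All the rectangles
obtained so far have total weight at most $K_0(|A||B|)^s$, where $K_0=O_D(1)$.

The products $A_\tau\times B_\tau$ are partitioned inductively, with total
weight at most
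\[
K\cdot O(D^e)\left(C^2D^{-e-1}|A||B|\right)^s
=K\cdot O\left(D^{e-s(e+1)}\right)(|A||B|)^s .
\]
Using (\ref{eq:gain}), choose $D$ so that this is at most
$\frac12K(|A||B|)^s$, and so that $C^2D^{-e-1}<1$. The induction then goes
through with $K=2K_0$.
\end{proof}

In particular, a semi-algebraic relation of constant complexity is light if it
involves one member of the pair through at most $d$ real parameters. The other
member may have any constant number of parameters.

\subsection{Arcs and plates}\label{sec:arcs}

A hyperplane has only $d$ parameters, so the difficulty lies in the boundaries
of the plates. We need a partition into \emph{disjoint} rectangles, although an
arc may cross a plate several times. We therefore follow one crossing point at
a time. We also work in a slightly more general setting, which is preserved
when we pass to a zero set.

\paragraph{Patches and probes.}
Let $0\le e\le d$. Fix a semi-algebraic set
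$H\subseteq\reals^d\times\reals^e$, all of whose fibers
$H_\theta=\{x\mid(\theta,x)\in H\}$ have dimension at most $e-1$.

A \emph{patch} is a pair $(\theta,\Delta)$, where $\theta\in\reals^d$ and
$\Delta\subseteq H_\theta$ is semi-algebraic. A \emph{probe} is a pair
$(\sigma,t)$, where $\sigma$ is an arc in $\reals^e$ and $t$ is a partially
defined semi-algebraic function on $\reals^d$. We require that $t(\theta)$,
whenever it is defined, be an isolated point of $\sigma^{-1}(H_\theta)$. A
\emph{piece} is a probe together with a subinterval $J$, possibly a single
point, of the domain of $\sigma$.

A piece and a patch form an \emph{active} pair if $t(\theta)$ is defined and
lies in $J$. The \emph{witness} of an active pair is the point
$\sigma(t(\theta))$. The \emph{type} of the pair records whether the witness
lies in $\Delta$.

\begin{lemma}\label{lem:probe}
Suppose that $H$, the patches, and the probes have complexity bounded by a
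given constant. Then there is a constant $K$ such that, for all families $A$ of
pieces and $B$ of patches, the active pairs can be partitioned into rectangles,
each consisting of active pairs of one type, of total weight at most
$K(|A||B|)^s$.
\end{lemma}

\begin{proof}
We use induction on $e$, for all complexity bounds at once. For $e=0$ the
fibers are empty and there are no active pairs. For fixed $e\ge1$ and a fixed
complexity bound, we use induction on $|B|$, for all $A$ at once. The case
$B=\emptyset$ is trivial.

The \emph{rim} of a patch is
$\bd\Delta=\overline{\Delta}\cap\overline{H_\theta\setminus\Delta}$. A
connected subset of $H_\theta$ that misses the rim lies entirely inside or
entirely outside $\Delta$. Each point of the rim belongs to
$\overline R\setminus R$ for $R=\Delta$ or for $R=H_\theta\setminus\Delta$.
Since $\dim(\overline R\setminus R)<\dim R$ for nonempty semi-algebraic $R$,
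the rim has dimension at most $e-2$.

Let $D$ be a large constant, and let $f$ be the polynomial that (P1) gives for
the rims. (For $e=1$ the rims are empty, and we take $f=1$.) Following
\cite{ES}, call a patch \emph{narrow} in a cell $\tau$ if its rim meets $\tau$,
and \emph{wide} in $\tau$ otherwise. The family $B_\tau$ of narrow patches has
size at most $C|B|/D^2$.

Using (P2), cut each piece into at most $CD$ subpieces. Each subpiece is a
point, an open interval mapped into one cell, or an open interval mapped into
$Z(f)$. Cut those of the last kind further, into $O_D(1)$ points and open
intervals, so that each of these intervals is mapped into one sheet. Let
$A_\tau$ be the family of the open subpieces mapped into $\tau$. Then
$\sum_\tau|A_\tau|\le CD|A|$, and there are $O_D(|A|)$ subpieces altogether.

If a piece and a patch form an active pair, then exactly one of the subpieces
is active with that patch, and it has the same witness. Thus a nonempty
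rectangle of active pairs contains at most one subpiece of each piece, and it
corresponds to a rectangle of $A\times B$ of the same weight. It is therefore
enough to partition the active pairs of subpieces and patches. There are four
cases.

\paragraph{Subpieces that are points.}
Here the witness, if there is one, is a point of $\reals^e$ that depends only
on the subpiece. Whether this point lies in $\Delta$ is a light relation, by
Lemma~\ref{lem:points}. Whether the pair is active is light too, since it
involves the patch only through $\theta\in\reals^d$. We combine the two
relations by Lemma~\ref{lem:close}, and keep the rectangles of active pairs.

\paragraph{Subpieces in a cell, and wide patches.}
As in~\cite{AAEKS}, take a cylindrical algebraic decomposition~\cite{BPR} of
$\reals^d\times\reals^e$, with the coordinates of $\theta$ first, adapted to
$H$ and to $f$. It has $O_D(1)$ parts $\kappa$, each of complexity $O_D(1)$.
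Each part is contained in $H$ or disjoint from $H$, the sign of $f(x)$ is
constant on it, and each of its nonempty fibers $\kappa_\theta$ is connected.
The \emph{label} of an active pair with witness $w$ is the part that contains
$(\theta,w)$.

Fix a cell $\tau$ and a part $\kappa$. For a given subpiece, the values of
$\theta$ that make the pair active with label $\kappa$ form a semi-algebraic
subset of $\reals^d$ of complexity $O_D(1)$. So Lemma~\ref{lem:points}
partitions the active pairs of $A_\tau\times(B\setminus B_\tau)$ with label
$\kappa$ into rectangles.

For each such pair, $\kappa_\theta$ is a connected subset of
$H_\theta\setminus Z(f)$ that contains the witness. Hence it lies in $\tau$,
and so it misses the rim of the patch. The witness thus lies in $\Delta$ if and
only if $\kappa_\theta\subseteq\Delta$. This condition depends only on $\kappa$
and on the patch, so each rectangle splits into at most two rectangles of
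constant type.

\paragraph{Subpieces in the zero set.}
Consider the open subpieces mapped into a sheet $V_i$. Put
\[
G_\theta=\pi(H_\theta\cap V_i),\qquad
H'_\theta=G_\theta\setminus\operatorname{int}G_\theta,\qquad
\Delta'=\pi(\Delta\cap V_i)\cap H'_\theta ,
\]
where the interior is taken in $\reals^{e-1}$. The set $H'_\theta$ has empty
interior, so its dimension is at most $e-2$. For a subpiece with interval $J$,
let $\sigma'$ be the restriction of $\pi\circ\sigma$ to $J$, and let $t'$ be
the restriction of $t$ to $t^{-1}(J)$.

We claim that $(\sigma',t')$ is a probe for $H'$. Since $\pi$ is injective on
$V_i$, for $u\in J$ we have $\sigma'(u)\in G_\theta$ exactly when
$\sigma(u)\in H_\theta$. So $t'(\theta)$ is an isolated point of
$(\sigma')^{-1}(G_\theta)$. As $J$ is open and $\sigma'$ is continuous,
$\sigma'(t'(\theta))$ cannot be an interior point of $G_\theta$. It therefore
lies in $H'_\theta$, and the claim follows.

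By injectivity again, this point lies in $\Delta'$ exactly when the original
witness lies in $\Delta$. We have obtained an instance of the lemma in
dimension $e-1$, of complexity $O_D(1)$, with the same active pairs and the
same types. We partition it by the induction on $e$.

\paragraph{Subpieces in a cell, and narrow patches.}
The first three cases call on the earlier results $O_D(1)$ times, each time
with $O_D(|A|)$ subpieces and at most $|B|$ patches. Their rectangles thus have
total weight at most $K_0(|A||B|)^s$, where $K_0=O_D(1)$.

There remain the products $A_\tau\times B_\tau$. A subpiece is again a piece of
one of the original probes, so the complexity bound has not grown. If $D^2>C$,
then $|B_\tau|<|B|$ and the induction on $|B|$ applies. By H\"older's
inequality, the resulting total weight is at most
\begin{align*}
K\sum_\tau(|A_\tau||B_\tau|)^s
&\le K\left(\frac{C|B|}{D^2}\right)^s(CD^e)^{1-s}(CD|A|)^s\\
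&=K\,C^{1+s}D^{e-s(e+1)}(|A||B|)^s .
\end{align*}
By (\ref{eq:gain}), we can choose $D$ so that this is at most
$\frac12K(|A||B|)^s$. Taking $K=2K_0$ completes the induction.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:light}.}
Split the plates into $d$ classes, so that the hyperplanes in the $i$-th class
can be written as $x_i=\theta_i+\sum_{j\ne i}\theta_jx_j$. Treat each class
separately, with $e=d$ and with $H_\theta$ the hyperplane that has coefficients
$\theta$. The plates are then patches.

For an arc $\sigma$, let $t_j(\theta)$ be the $j$-th smallest isolated point of
$\sigma^{-1}(H_\theta)$, if there is one. Only a bounded number of indices $j$
occur, and each $(\sigma,t_j)$ is a probe of constant complexity. Let $\phi_j$
be the relation ``$t_j(\theta)$ is defined and
$\sigma(t_j(\theta))\in\Delta$''. Lemma~\ref{lem:points} partitions the pairs
for which $t_j(\theta)$ is undefined, and Lemma~\ref{lem:probe} partitions the
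others. Hence $\phi_j$ is light. Crossing is the disjunction of the relations
$\phi_j$, so it is light by Lemma~\ref{lem:close}. This also completes the
proof of Theorem~\ref{thm:main}. \hfill$\Box$

\section{Simplices and polytopes}\label{sec:poly}

In this section a \emph{polytope} is the convex hull of a bounded number of
points. It may have any dimension, and we assume no general position.

\begin{theorem}\label{thm:poly}
The relation of having a common point is light between
\begin{description}
\item[(a)] polytopes and arcs with closed images, such as segments, rays and
lines, in $\reals^d$, for any $d\ge2$;
\item[(b)] polytopes and polytopes in $\reals^d$, for $2\le d\le4$.
\end{description}
Consequently, the bounds of Theorem~\ref{thm:main} hold for these set systems,
with either kind of object as the ground set.
\end{theorem}

\begin{proof}
The last assertion follows from lightness by the analysis of
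Section~\ref{sec:main}.

(a) Given finite families of arcs and polytopes, replace each polytope $P$ by
$P'=P+[-\eta,\eta]^d$. For all sufficiently small $\eta>0$ this does not change
which pairs meet, because the polytopes are compact and the images of the arcs
are closed.

As $\eta$ grows, the hyperplane of each facet of $P'$ moves strictly outwards,
parallel to itself. An arc can stay, over an interval, in only finitely many
hyperplanes of a given direction. We may thus choose $\eta$ so that
$\sigma^{-1}(h)$ is finite for every arc $\sigma$ and every facet hyperplane
$h$. Now $\sigma$ meets $P'$ if and only if a fixed point of $\sigma$ lies in
$P'$, or $\sigma$ crosses one of the boundedly many facets of $P'$. Apply
Lemma~\ref{lem:points}, Proposition~\ref{prop:light} and
Lemma~\ref{lem:close}.

(b) Consider the vertices of the two polytopes, together with $d+1$ fixed
affinely independent points. The orientations of the $(d+1)$-tuples of this
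configuration determine the sign patterns of all its affine
dependencies~\cite{OM}. They therefore determine whether the polytopes meet. By
Lemma~\ref{lem:close}, it suffices to show that each orientation is a light
relation.

Since $d+1\le5$, one of the polytopes contributes at most two points to the
tuple. If it contributes at most one, Lemma~\ref{lem:points} applies. Suppose
that it contributes two points $p$ and $q$. If the other $d-1$ points are
affinely dependent, which is a condition on the other polytope alone, the
orientation is zero. Otherwise they span a $(d-2)$-flat $\{\alpha=\beta=0\}$.
The affine functions $\alpha$ and $\beta$ can be scaled so that the orientation
is the sign of
\[
\Lambda=\alpha(p)\beta(q)-\alpha(q)\beta(p).
\]
The signs of $\alpha(p)$, $\alpha(p)-\alpha(q)$ and $\beta(q)-\beta(p)$ are
light relations, since each involves the first polytope only through $p$ or
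only through $p-q$. If $\alpha(p)=\alpha(q)$, they determine the sign of
$\Lambda$. If not, the line $pq$ meets the hyperplane $\{\alpha=0\}$ at a
single point $w$, and $\Lambda=(\alpha(p)-\alpha(q))\,\beta(w)$. The sign of
$\beta(w)$ is determined by which of the plates $\{\alpha=0,\ \beta>0\}$ and
$\{\alpha=0,\ \beta<0\}$, if either, is crossed by the line. These two
relations are light by Proposition~\ref{prop:light}.
\end{proof}

\section{The lower bound}\label{sec:lower}

We show that the exponent cannot be improved, even for full lines and
simplices. Alexander's theorem~\cite{Al,CMS} gives a set of $n$ points in
$\reals^d$ with discrepancy $\Omega(n^{1/2-1/(2d)})$ with respect to
halfspaces. Every subset cut off by a halfspace is cut off by a nonvertical
lower halfspace, or is the complement of such a subset, and the whole set is of
the former kind. So we lose at most a factor of $2$ by using only lower
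halfspaces, or only upper ones.

Write $\reals^d=\reals^{d-2}\times\reals\times\reals$. To triples $(p,q,r)$ and
$(\alpha,\beta,\xi)$ in this space we assign the line and the half-hyperplane
\[
\ell_{p,q,r}=\{(p,\,y,\,r-qy)\mid y\in\reals\},\qquad
F_{\alpha,\beta,\xi}=\{(x,y,z)\mid y=\beta,\ z\le\langle\alpha,x\rangle+\xi\}.
\]
The line meets the hyperplane $y=\beta$ only at $(p,\beta,r-q\beta)$. Hence it
meets $F_{\alpha,\beta,\xi}$ if and only if
\begin{equation}\label{eq:embed}
r\le\langle\alpha,p\rangle+\beta q+\xi .
\end{equation}
For fixed $(\alpha,\beta,\xi)$, this describes an arbitrary lower halfspace of
points $(p,q,r)$. For fixed $(p,q,r)$, it describes an arbitrary upper
halfspace of points $(\alpha,\beta,\xi)$. We may thus represent Alexander's
points either by lines or by half-hyperplanes, and represent the finitely many
distinct ranges by objects of the other kind.

Finally, replace each half-hyperplane by a $(d-1)$-simplex inside it, large
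enough to contain its intersections with the finitely many lines in use. If
desired, clip the lines to long segments. Together with
Theorem~\ref{thm:poly}, this settles problem (i).

\begin{theorem}\label{thm:tight}
For every $d\ge2$, the maximum discrepancy of $n$ simplices of dimension $d-1$
in $\reals^d$, with respect to lines or to segments, is
$\Omega(n^{1/2-1/(2d)})$ and $O(n^{1/2-1/(2d)+\eps})$, for any $\eps>0$. The
same holds for $n$ lines or segments with respect to $(d-1)$-simplices. In
$\reals^3$ all these quantities are $n^{1/3+o(1)}$.
\end{theorem}

\section{Other applications}\label{sec:other}

The upper bounds below hold for each of the set systems in
Theorems~\ref{thm:main} and~\ref{thm:poly}.

\subsection{Approximations}

A subset $Y\subseteq X$ is a \emph{$\delta$-approximation} if $|R\cap Y|/|Y|$
differs from $|R|/|X|$ by at most $\delta$, for every range $R$.

\begin{corollary}
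For any $\eps>0$ and $0<\delta<1$, there is a $\delta$-approximation of size
$O(\delta^{-2d/(d+1)-\eps})$. For lines and $(d-1)$-simplices, with either kind
as the ground set, size $\Omega(\delta^{-2d/(d+1)})$ is necessary in the worst
case.
\end{corollary}

\begin{proof}
We use the halving method of~\cite{MWW}. Add the ground set as a range, which
increases $\gamma_2$ by at most $1$. Color the current $n$ objects with
discrepancy $O(n^a)$, where $a=1/2-1/(2d)+\eps'$, and keep one color class.
This roughly halves the set, and changes the relative size of every range by
$O(n^{a-1})$. When we repeat the step, the errors grow geometrically. We can
therefore continue until $O(\delta^{-1/(1-a)})$ objects remain, which is the
asserted size for sufficiently small $\eps'$.

For the lower bound we use the continuous form of Alexander's
theorem~\cite{Al,Ma99}. For any $N$ points in the unit cube, there is a
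halfspace whose share of the points differs from its share of the volume by
$\Omega(N^{-1/2-1/(2d)})$. So every $\delta$-approximation of a sufficiently
fine grid, with respect to halfspaces, has $\Omega(\delta^{-2d/(d+1)})$ points.
We transfer the grid to lines, or to simplices, by (\ref{eq:embed}).
\end{proof}

For example, any finite set of rays in $\reals^3$ contains
$O(\delta^{-3/2-\eps})$ rays that estimate, to within $\delta$, the fraction
hitting any triangle. The discrepancy exponent $3/8$ would give
$\delta^{-8/5}$.

\subsection{Private counting}

Suppose that the $n$ objects are public and carry a private weight vector $x$.
We wish to publish the weights $Mx$ of all ranges. Two weight vectors are
neighbors if their $\ell_1$-distance is at most $1$. Muthukrishnan and
Nikolov~\cite{MN} studied this problem for points and halfspaces.

The standard factorization mechanism (see~\cite{NTZ}) takes an optimal
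factorization $M=UV$ and publishes $U(Vx+g)$. The entries of $g$ are
independent Gaussians, whose standard deviation is proportional to the largest
column norm of $V$. This is approximately differentially private. For fixed
privacy parameters, each answer has a Gaussian error with standard deviation
$O(\gamma_2(M))$. As there are only $n^{O(1)}$ ranges, we obtain:

\begin{corollary}
For fixed privacy parameters and any $\eps>0$, the weights of all ranges can be
published with approximate differential privacy and with expected maximum error
$O(n^{1/2-1/(2d)+\eps})$.
\end{corollary}

\subsection{A density theorem}

A dense semi-algebraic relation contains a large complete bipartite subgraph,
with an exponent that depends on the number of parameters of the objects; see
Fox et al.~\cite{FPS}. For our relations the ambient dimension is enough.

\begin{corollary}
Let $A$ and $B$ be families of the two kinds, and suppose that $\rho|A||B|$ of
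the pairs are related, where $\rho>0$. For any $\eps>0$, there are
$A'\subseteq A$ and $B'\subseteq B$, with all pairs of $A'\times B'$ related,
such that $|A'||B'|=\Omega(\rho^{d+1+\eps}|A||B|)$.
\end{corollary}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:norm}, we have
$\rho=\sum_ja_j\le a_1^{1-s}\sum_ja_j^s\le Ka_1^{1-s}$. Hence
$a_1\ge(\rho/K)^{1/(1-s)}$, and $1/(1-s)$ tends to $d+1$ as $s$ tends to
$d/(d+1)$.
\end{proof}

\section{Conclusion}

Lines in $\reals^d$ have $2d-2$ degrees of freedom, but their discrepancy with
respect to flat objects has the same exponent as that of points with respect to
halfspaces. The same is true of algebraic arcs of any fixed degree.

Three questions remain. The first is whether the factor $n^\eps$ can be removed
or made polylogarithmic. It comes from the recursion with polynomials of
constant degree.

The second is whether (\ref{eq:main}) holds for all pairs of simplices in every
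dimension. The first case that we cannot handle is that of triangles and
tetrahedra in $\reals^5$. Our proof cuts one of the two objects into
one-dimensional pieces, and uses the fact that the other lies in a flat with
only $d$ parameters.

The third concerns curved surfaces. For patches of hypersurfaces taken from a
family with $\lambda\ge d$ parameters, Lemma~\ref{lem:probe} applies with
$\lambda$ in place of $d$, and gives the exponent $1/2-1/(2\lambda)+\eps$. We
do not know whether the dependence on $\lambda$ is necessary.

\end{document}
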